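\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bb}{\bar b}

\begin{document}
\begin{titlepage}
\vskip 5em
\begin{center}
{\bf \LARGE A Positive Energy Theorem for Holographic Chiral Symmetry Breaking in External Magnetic Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4em
\begin{abstract}
A probe D7-brane in AdS$_5\times S^5$ with a constant magnetic field describes a non-supersymmetric gauge theory whose homogeneous states form a self-similar spiral in the plane of quark mass and condensate. We prove that, for every quark mass and field strength, the outer branch of the spiral is the absolute minimum of the full Dirac--Born--Infeld plus Wess--Zumino energy. The competing branes may have any topology, spatial dependence, abelian gauge field and velocity. The minimum is unique, up to a chiral rotation at zero mass. The proof uses a generalized calibration built from a Hamilton--Jacobi function and its derivative with respect to the magnetic field, and the same bound holds for the D3/D5 system. We also count the instabilities of all other D7 branches. There is exactly one massless embedding with $k$ nodes, and it has exactly $2k$ tachyons at rest. Neither spatial momentum nor Kaluza--Klein excitations increase the number of unstable modes.
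\end{abstract}
\end{titlepage}

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} turns the search for the vacuum of a strongly coupled gauge theory into a classical variational problem. Quenched fundamental matter is described by probe D7-branes \cite{KK}. Their small oscillations are the mesons \cite{KMMW}, and their bending can break chiral symmetry \cite{BEEGK}. A supersymmetric embedding minimizes the energy because it saturates a BPS bound. For an embedding without supersymmetry, minimality needs a separate argument.

One of the simplest examples is flavored ${\cal N}=4$ Yang--Mills theory in a constant magnetic field, which develops a condensate at zero quark mass \cite{FJRV}. Filev \cite{Filev} showed that the homogeneous solutions form a spiral with scaling factor $e^{-\pi/\sqrt2}$ and obtained its critical exponents. He also computed numerically the free energies of the first few branches, and the spectrum of one transverse scalar at rest. The results singled out the outer branch as the stable phase and indicated that each turn adds a tachyon. They left open whether the continuation of the outer branch to negative mass is metastable.

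Later work added temperature \cite{AFJK,EMS}. The Gell-Mann--Oakes--Renner relation, the Goldstone dispersion relation at small momentum and the extension of the spiral to other brane intersections were obtained in \cite{FJS}; see \cite{FR} for a review. Similar towers of states occur in bottom-up models, where their instability has been studied numerically and, in certain limits, analytically \cite{AIJK,Jarvinen,BCE}.

These tests compare homogeneous solutions with one another or examine selected small fluctuations. They cannot exclude a state of lower energy outside the ansatz. At finite density, for instance, other probe systems do prefer modulated states \cite{BPZ,JJL}. Here the embedding mixes with the magnetic flux at non-zero transverse momentum \cite{FJRV}, so the brane might gain energy by redistributing its flux.

Our main result, Theorem \ref{thm:ground}, excludes every such possibility within the abelian probe action. It is a sharp, fully nonlinear energy bound with no symmetry assumption. We know of no earlier bound of this kind for the magnetized brane, nor of an earlier proof of its linear stability in all bosonic sectors.

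The method is that of calibrations \cite{HL}, in the form developed for branes with background and worldvolume flux in \cite{GPT,Koerber,MS} and applied to non-supersymmetric compactifications in \cite{LMMT,MT}. Building a calibration from a foliation by extremals is a classical idea; see for example \cite{BDG}. The difficulty here is that the gauge field is dynamical. The D7 charge and the dissolved D5 charge must therefore be calibrated by two separately closed forms, somewhat as for currents with several charges \cite{MM}, while the Wess--Zumino energy of dissolved D3-branes is kept under control.

Section 2 sets up the problem and collects the properties of the homogeneous embeddings that we need.

Section 3 contains the results, in three parts. The first determines the global structure of the spiral and the number of negative modes along it. The second proves the energy bound and extends it to the D3/D5 system. The third counts the unstable mesons, allowing for momentum, gauge fields and harmonics on $S^3$.

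We close with the scope of the results. An algebraic inequality is proved in the appendix.

\section{Flavor branes in external magnetic field}

\subsection{The Configuration and its Energy}

We set the AdS radius to one and split the space transverse to the D3-branes into $y\in\mathbb R^4$ and $Z=Le^{i\phi}\in\mathbb C$:
\begin{equation}
ds_{10}^2=r^2(-dx_0^2+d\vec x^{\,2})+\frac{dy^2+|dZ|^2}{r^2}\ ,\qquad r^2=\rho^2+|Z|^2\ ,\qquad \rho=|y|\ .
\end{equation}
The Ramond--Ramond potential is $C_{(4)}=r^4dx^{0123}+\tilde C_{(4)}$, where $\tilde C_{(4)}$ has legs only on $S^5$. Let $F$ be the gauge invariant worldvolume two-form, with the factor $2\pi\alpha'$ and any pure gauge $B$-field absorbed into it, so that $dF=0$. In units of the brane tension the action is
\begin{equation}
I=-\int d^8\xi\sqrt{-\det(G+F)}+\frac{\varepsilon}{2}\int C_{(4)}\wedge F\wedge F\ .\label{action}
\end{equation}
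The sign $\varepsilon=\pm1$ depends on conventions and will not matter. The external field is the boundary value $F_{23}=H$. The scaling isometry of AdS$_5$ lets us set $H=1$.

Take $x^0$ as worldvolume time, and let $M_{ij}=G_{ij}+F_{ij}$ on the seven-dimensional slice $\Sigma$. Split the velocity $v=\partial_0X$ into tangent and normal parts, and put ${\sf E}_i=F_{0i}$. Expanding the determinant in its first row and column gives $-\det(G+F)=(r^2-q)\det M$, where in an orthonormal frame
\begin{equation}
q=|v_\perp|^2+({\sf E}+Fv_\parallel)^T(1-F^2)^{-1}({\sf E}+Fv_\parallel)\ \geq\ 0\ .
\end{equation}
The function $q$ is quadratic in $(v,{\sf E})$. The coupling to $\tilde C_{(4)}$ is linear in these variables and drops out of the Legendre transform. The energy density at zero chemical potential is therefore
\begin{equation}
{\cal E}=\frac{r^2\sqrt{\det M}}{\sqrt{r^2-q}}\,d^7\xi-\frac{\varepsilon}{2}\,r^4dx^{123}\wedge F\wedge F\ .\label{energy}
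\end{equation}

\subsection{Properties of the Homogeneous Embeddings}\label{sec:prop}

The ansatz of \cite{FJRV} is $F=dx^{23}$ and $Z=L(\rho)$, with $L$ real. Define
\begin{equation}
\tan\gamma=\frac1{r^2}\ ,\qquad b=\sin^2\gamma=\frac1{1+r^4}\ ,\qquad \bb=1-b\ ,\qquad P=\frac{\rho^3}{\cos\gamma}\ .
\end{equation}
The energy per unit volume of $\mathbb R^3\times S^3$ is $\int P\,ds$, where $s$ is Euclidean arc length in the $(\rho,L)$ plane. We write
\begin{equation}
(\rho,L)=r(\cos\theta,\sin\theta)\ ,\qquad {\bf t}=(\cos\beta,\sin\beta)\ ,\qquad {\bf n}=(-\sin\beta,\cos\beta)
\end{equation}
for the position, tangent and normal of the curve. We also put $\psi=\theta-\beta$ and $\sigma=\sin\psi=\partial_nr$. A dot denotes $d/d\tau=r\,d/ds$.

The equation of motion is $\beta_s=\partial_n\ln P$. Two useful forms of it are
\begin{equation}
\dot\beta=-\frac{3\sin\beta}{\cos\theta}-2b\sigma\ ,\qquad (PL_s)_s=-\frac{2b}{r^2}PL\ .\label{eom}
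\end{equation}
In terms of the angles it reads
\begin{equation}
\dot r=r\cos\psi\ ,\qquad\dot\theta=-\sigma\ ,\qquad\dot\psi=-a\sigma+3\tan\theta\cos\psi\ ,\qquad a=4-2b\ .\label{flow}
\end{equation}
For each $\ell>0$ there is a unique regular solution with $L(0)=\ell$ and $L'(0)=0$, and it depends smoothly on $\ell$. We call the point $\rho=0$ its tip, and the zeros of $L$ its nodes. Four properties will be used.

\medskip\noindent{\it (a) The radius increases.} Near the tip $\psi=\pi/2-(1-b/2)\tau+\dots$, and at $\psi=\pm\pi/2$ we would have $\dot\psi=\mp a$. Hence $|\psi|<\pi/2$ away from the tip, and $r\geq\ell$.

\medskip\noindent{\it (b) The slope is bounded by the flux:}
\begin{equation}
|\beta|<\gamma\ ,\qquad\mbox{that is,}\qquad |L'|<1/r^2\ .\label{slope}
\end{equation}
This holds at the tip. Since $\dot\gamma=-\sin2\gamma\cos\psi$, at a point with $\beta=\mp\gamma$ equation (\ref{eom}) would give
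\begin{equation}
\dot\gamma\pm\dot\beta=\sin\gamma\left(\frac3{\cos\theta}-2\cos\theta\right)>0\ .\label{barrier}
\end{equation}
So $\gamma\pm\beta$ cannot reach zero.

The solution thus exists for all $\rho$ and tends to a limit $m$, with $|L-\ell|<2/\ell$ and $|L-m|<1/\rho$. Integrating (\ref{eom}) from infinity gives
\begin{equation}
L=m+\frac c{\rho^2}+O(\rho^{-4})\ .\label{asym}
\end{equation}
This expansion is locally uniform in $\ell$ and can be differentiated in $\rho$ and $\ell$. The quark mass is proportional to $m$ and the condensate to $-c$. The pair $(m,c)$ determines the solution, so $c\neq0$ when $m=0$. The nodes are therefore finite in number. They are simple, because $L\equiv0$ is a solution.

\medskip\noindent{\it (c) The zeros of $\sigma$ interlace with the nodes.} At a zero of $\sigma$ we have $\ddot\theta=-3\tan\theta$, so every critical point of $\theta$ is a strict maximum of $|\theta|$. The angle $\theta$ starts by decreasing from $\pi/2$ and tends to zero at infinity. On a solution with $k$ nodes, $\sigma$ therefore has exactly $k$ zeros $s_1<\dots<s_k$, one after each node. In particular $\sigma>0$ up to and including the first node.

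\medskip\noindent{\it (d) The ends of the family.} For $\ell\geq2$ there are no nodes, and $m\to\infty$ as $\ell\to\infty$, by (b). As $\ell\to0$, the functions $(r/\ell,\theta,\psi)$ converge on bounded intervals of $\tau$ to the regular solution with $b\equiv1$. This is the scaling limit of \cite{Filev}. Equation (\ref{flow}) implies
\begin{equation}
\frac d{d\tau}(\cos^3\theta\cos\psi)=a\sigma^2\cos^3\theta\geq0\ .
\end{equation}
By LaSalle's invariance principle the limiting solution tends to $\theta=\psi=0$, which is a focus with exponents $-1\pm i\sqrt2$. Hence the number of nodes diverges as $\ell\to0$.

\subsection{The Second Variation}

Displace the brane by $\eta$ along ${\bf n}$ and by $\xi$ along ${\rm Im}\,Z$. The second variation of the reduced energy is $Q_L[\eta]+Q_\phi[\xi]$, where
\begin{align}
Q_L[\eta]&=\int P\,\eta J_L\eta\,ds\ ,& J_L&=-P^{-1}\partial_sP\partial_s+{\cal V}\ ,\\
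Q_\phi[\xi]&=\int P\,\xi J_\phi\xi\,ds\ ,& J_\phi&=-P^{-1}\partial_sP\partial_s-2b/r^2\ .
\end{align}
The potential ${\cal V}$ is the normal Hessian of $-\ln\cos\gamma$ minus the squared extrinsic curvature:
\begin{equation}
r^2{\cal V}=-2b\cos2\psi+8b\bb\sigma^2-\dot\beta^2-\frac{3\sin^2\beta}{\cos^2\theta}\ .
\end{equation}
Let $\zeta=\cos\beta\,\partial_\ell L$ be the normal displacement along the family of solutions, and let $\eta_0=r\sigma$ be the displacement generated by a dilation. Then
\begin{equation}
J_L\zeta=0\ ,\qquad J_L\eta_0=\frac{8b\bb}{r^2}\eta_0\ ,\qquad \Big(J_L+\frac3{\rho^2}\Big)(r\cos\psi)=0\ ,\qquad J_\phi L=0\ .\label{jacobi}
\end{equation}
These identities can be checked from (\ref{flow}). The second expresses the fact that a solution dilated by $\lambda$ solves the problem with $H=\lambda^2$, for which $\partial b/\partial\ln\lambda=4b\bb$. The third comes from the rotations that mix $y$ with $L$, which are first harmonics on $S^3$. The fourth is (\ref{eom}).

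Let $N_L$ and $N_\phi$ be the numbers of negative directions of $Q_L$ and $Q_\phi$ at fixed quark mass. Sturm's oscillation theorem \cite{Weidmann} equates each of them to the number of zeros, in $0<s<\infty$, of the zero mode that is regular at the tip. These zero modes are $\zeta$ and $L$ respectively. The corresponding stability criterion for probe branes is discussed in \cite{ASW}.

We control the zeros of $\zeta$ by comparing it with the dilation mode, a device familiar from uniqueness proofs for radial ground states \cite{Coffman,Kwong}.

\begin{lemma}\label{lem:zeros}
Consider a solution with $k$ nodes. Put $s_{k+1}=\infty$, and count $s=\infty$ as a zero of $\zeta$ if $dm/d\ell=0$. Then $\zeta$ has no zero in $[0,s_1]$, and at most $k$ zeros in all.
\end{lemma}
\begin{proof}
By (\ref{jacobi}) the Wronskian obeys
\begin{equation}
W=P(\eta_0\,\partial_s\zeta-\zeta\,\partial_s\eta_0)\ ,\qquad W_s=\frac{8b\bb}{r^2}P\zeta\eta_0\ ,\qquad W(0)=0\ .\label{wronskian}
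\end{equation}
Suppose that $s'<s''$ are consecutive zeros of $\zeta$ in one interval $[s_j,s_{j+1}]$. Change signs so that $\zeta$ and $\eta_0$ are positive between them. Then $W(s')\geq0\geq W(s'')$, although $W$ is strictly increasing there. The case $s''=\infty$ is included: then $\zeta\simeq c_1/\rho^2$ with $c_1>0$, and $W(\infty)=-2c_1\eta_0(\infty)\leq0$.

So each of the $k$ intervals contains at most one zero. The same argument with $s'=0$ excludes a zero in $[0,s_1]$.
\end{proof}

\section{Stability and spontaneous chiral symmetry breaking}

\subsection{The Global Structure of the Spiral}

The scaling analysis of \cite{Filev} applies near the center of the spiral. The following description holds along its whole length.

\begin{theorem}\label{thm:spiral}
The zeros of $m(\ell)$ form a sequence $\ell_0>\ell_1>\dots\to0$. Put $\ell_{-1}=\infty$. For $\ell_k\leq\ell<\ell_{k-1}$ the embedding has exactly $k$ nodes, and
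\begin{equation}
N_\phi=k\ ,\qquad N_L=\begin{cases}k&\mbox{if }(-1)^k\,dm/d\ell>0\ ,\\ k-1&\mbox{otherwise.}\end{cases}\label{index}
\end{equation}
The first alternative holds at every $\ell=\ell_k$, and for all $\ell\geq\ell_0$. In particular, each $m\geq0$ is attained by exactly one positive embedding.
\end{theorem}

\begin{proof}
We first show that every arc between consecutive nodes carries a negative mode. With $t=\ln r$ as parameter, the energy is
\begin{equation}
\int\mu(t)\cos^3\theta\sqrt{1+\theta_t^2}\,dt\ ,\qquad\mu=r^4/\cos\gamma\ ,
\end{equation}
and $\theta_t^2/(1+\theta_t^2)=\sigma^2$. Put $u=\tan\theta$. Take the variation $\delta\theta=u$ on the arc and zero elsewhere, which corresponds to $\eta=ru\cos\psi$. Differentiating twice gives
\begin{equation}
Q_L=\int_{\rm arc}P\,ds\left[6u^4-3u^2-6u^2(1+u^2)\sigma^2+(1+u^2)^2\sigma^2(1-\sigma^2)\right].\label{second}
\end{equation}
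The first variation vanishes for every $\delta\theta$ that is zero at the ends of the arc. For $\delta\theta=u-\frac73u^3$ this says
\begin{equation}
0=\int_{\rm arc}P\,ds\left[(1+u^2)(1-7u^2)\sigma^2-3u^2+7u^4\right].\label{first}
\end{equation}
Subtracting (\ref{first}) from (\ref{second}) leaves a perfect square:
\begin{equation}
Q_L=-\int_{\rm arc}P\,ds\,\frac{(\sin^2\psi-\sin^2\theta)^2}{\cos^4\theta}<0\ .\label{square}
\end{equation}
The inequality is strict because $\psi\neq0$ at a node. If $m=0$, the argument also applies to the arc from the last node to infinity. There $\theta=O(r^{-3})$ and $\mu\simeq r^4$, so the boundary terms and the cost of cutting off the test function tend to zero.

Test functions on different arcs have disjoint supports. Hence $N_L\geq k-1$ in general, and $N_L\geq k$ if $m=0$.

Now compare with Lemma \ref{lem:zeros}, using $\zeta(0)=1$ and $\zeta(\infty)=dm/d\ell$. If $N_L=k$, there is no zero left for infinity, and $(-1)^kdm/d\ell>0$. Otherwise $N_L=k-1$ and $(-1)^kdm/d\ell\leq0$. The first case is forced when $m=0$ or $k=0$. Since $N_\phi$ is the number of nodes, this proves (\ref{index}).

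It remains to follow the number of nodes as $\ell$ varies. It is locally constant where $m\neq0$. Near a massless solution with $k$ nodes we have $c\neq0$, so $L$ is monotonic beyond a fixed large radius. There are $k$ nodes inside that radius, and one more outside it exactly when $(-1)^km<0$. We have shown that $(-1)^kdm/d\ell>0$ at such a solution. The zeros of $m$ are therefore simple, and the number of nodes rises by one whenever $\ell$ decreases through a zero. By property (d) this number starts at zero and grows without bound, which completes the proof.
\end{proof}

\subsection{The Ground State}

We now drop the ansatz. To make total energies finite we take $\vec x\in T^3$, with arbitrary periods. This includes localized disturbances in $\mathbb R^3$, since the torus can be as large as we like. A chiral rotation lets us assume $m\geq0$.

We call a configuration {\it admissible} if it satisfies the following conditions.
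\begin{enumerate}
\item[(i)] $\Sigma$ is an oriented seven-manifold without boundary, smoothly and properly immersed in $T^3\times(\mathbb R^6\setminus\{0\})$. It need not be connected. It carries a smooth closed two-form $F$, and any velocity and electric field with $q<r^2$.
\item[(ii)] Outside a bounded region of $\mathbb R^6$, $\Sigma$ is a single graph $Z(\vec x,y)$ with the standard orientation. As $\rho\to\infty$,
\begin{equation}
\rho\,(Z-m)\to0\ ,\qquad(F_{23}-1)\ln\rho\to0\qquad\mbox{uniformly.}\label{falloff}
\end{equation}
\item[(iii)] If $\Sigma$ approaches $r=0$, then $\int r\sqrt{\det M}\,d^7\xi$ converges there.
\end{enumerate}
Condition (ii) fixes the quark mass and the external field. It leaves the condensate and the currents, which enter at order $\rho^{-2}$, free to vary in space. Condition (iii) admits branes that fall into the Poincar\'e horizon, such as $Z\equiv0$.

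Let $\Sigma_m$ be the static positive embedding of Theorem \ref{thm:spiral}, with profile $L_m(\rho)$. Let $E_\Lambda$ be the integral of (\ref{energy}) over $\rho\leq\Lambda$.

\begin{theorem}\label{thm:ground}
For every admissible configuration the limit
\begin{equation}
\Delta E=\lim_{\Lambda\to\infty}\big(E_\Lambda[\Sigma]-E_\Lambda[\Sigma_m]\big)
\end{equation}
exists and lies in $[0,+\infty]$. It vanishes only for $\Sigma_m$ itself, at rest and with $F=dx^{23}$, or, when $m=0$, for its images under constant rotations of $Z$.
\end{theorem}

The proof has three steps. We construct two potentials, use them to bound the energy density by an exact form, and integrate.

\subsubsection{Two potentials}

Let $\Gamma_\ell$ be the part of a homogeneous solution between its tip and its first node, or the whole solution if it has no node. On $\Gamma_\ell$ we have $\sigma>0$ by property (c), and $\zeta>0$ by Lemma \ref{lem:zeros}. Equation (\ref{eom}) shows that $\beta<0$ away from the tip.

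We may thus write $\Gamma_\ell$ as $r=R(\theta,\ell)$, with $\partial_\ell R=\zeta/\sigma>0$. At fixed $\theta>0$ the function $R$ runs from $0$ to $\infty$, by (a) and (d). So the arcs $\Gamma_\ell$ foliate the quadrant $\rho>0$, $L>0$. Those with $\ell<\ell_0$ meet the line $L=0$ transversally, at a point that moves from $0$ to $\infty$ as $\ell$ increases to $\ell_0$. The foliation is therefore smooth up to this line.

Integrating from the tip along the leaf through a given point, define
\begin{equation}
U(\rho,L)=\int\bb P\,ds\ ,\qquad V(\rho,L)=\int bP\,ds\ ,\qquad S=U+V\ .
\end{equation}
The function $S$ is the Hamilton--Jacobi function of the reduced problem. If $H$ is restored, $V=\partial S/\partial H$ at $H=1$.

The derivatives along the leaves follow from the definitions. For the normal derivatives we vary $\ell$. The leaves are extremals of $\int P\,ds$, and $P$ vanishes at the tip. The first variation formula then gives
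\begin{equation}
\partial_nS=0\ ,\qquad\zeta\,\partial_nV=\int P\zeta\,\partial_nb\,ds=-\int\frac{4b\bb\sigma}{r}P\zeta\,ds=-\frac W2\ ,\label{normal}
\end{equation}
with $W$ the Wronskian (\ref{wronskian}). Let $e^t,e^n$ be the Euclidean unit covectors dual to ${\bf t},{\bf n}$. We obtain
\begin{equation}
\begin{aligned}
dU&=\rho^3\,(\cos\gamma\,e^t+\chi\sin\gamma\,e^n)\ ,\\
r^2dV&=\rho^3\,(\sin\gamma\,e^t-\chi\cos\gamma\,e^n)\ ,
\end{aligned}\label{dUdV}
\end{equation}
where
\begin{equation}
\chi=\frac{r^2W}{2\rho^3\zeta\cos\gamma}=\frac{\sigma}{\sin2\gamma}\left(\frac{\dot\zeta}\zeta-\frac{\dot\eta_0}{\eta_0}\right).\label{chi}
\end{equation}
The two brackets in (\ref{dUdV}) are orthonormal when $\chi=\pm1$. The energy bound rests on the fact that $\chi$ stays between these values.

\begin{lemma}\label{lem:chi}
On every leaf, including its endpoint on $L=0$, we have $0\leq\chi<1$.
\end{lemma}
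\begin{proof}
Equation (\ref{wronskian}) gives $\chi\geq0$, and $\chi=O(s)$ at the tip. From (\ref{flow}) and (\ref{wronskian}),
\begin{align}
\dot W&=2\sin^22\gamma\,P\zeta\sigma\ ,\nonumber\\
\frac d{d\tau}\ln\frac{\rho^3\cos\gamma}{r^2}&=3\sigma\tan\theta+(1+2b)\cos\psi\ ,\label{logs}\\
\frac{\dot\eta_0}{\eta_0}&=\frac{3\tan\theta\cos^2\psi}\sigma+(2b-3)\cos\psi\ .\nonumber
\end{align}
Differentiate the first expression in (\ref{chi}), and use the second to eliminate $\dot\zeta/\zeta$. The result is the Riccati equation
\begin{equation}
\sigma\dot\chi=\sin2\gamma\,(2\sigma^2-\chi^2)-\chi\,(3\tan\theta-\cos2\gamma\sin2\psi)\ .\label{riccati}
\end{equation}
At a point where $\chi=1$ it reduces to
\begin{equation}
\sigma\dot\chi=\sin(2\psi-2\gamma)-3\tan\theta\ .\label{atone}
\end{equation}
The slope bound (\ref{slope}) gives $0<\psi<\theta+\gamma$. If $\psi>\gamma$, the sine in (\ref{atone}) is less than $2\theta\leq3\tan\theta$. If $\psi\leq\gamma$, both terms are non-positive, and they cannot vanish together. In either case $\dot\chi<0$, so $\chi$ cannot reach $1$ from below.
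\end{proof}

\subsubsection{The local bound}

Extend $U$ and $V$ to the whole space by setting $L=|Z|$. Let $\omega$ be the volume form of the unit sphere $S^3$ in $y$-space, and define
\begin{equation}
\Omega=dx^{123}\wedge dU\wedge\omega+dx^1\wedge dV\wedge\omega\ .\label{Omega}
\end{equation}
In $\Omega\wedge e^F$ the first term measures D7 charge and the second measures dissolved D5 charge.

Introduce the forms $E^i=r\,dx^i$, $E^{t}=e^{t}/r$, $E^{n}=e^{n}/r$ and $E^S=\rho^3\omega/r^3$. They have unit norm in the ten-dimensional metric, and $E^S$ is a product of three orthonormal covectors. By (\ref{dUdV}),
\begin{equation}
\Omega+\varepsilon r^4dx^{123}=r\,\Phi_\chi\ ,\qquad
\Phi_\chi=E^{123}\wedge t_\chi\wedge E^S+E^1\wedge n_\chi\wedge E^S+\varepsilon E^{123}\ ,\label{Phi}
\end{equation}
where
\begin{equation}
t_\chi=\cos\gamma\,E^t+\chi\sin\gamma\,E^n\ ,\qquad n_\chi=\sin\gamma\,E^t-\chi\cos\gamma\,E^n\ .
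\end{equation}

We encode the tangent space and flux of $\Sigma$ in a Clifford element, as is usual for kappa symmetry and generalized calibrations \cite{Koerber,MS}. Identify forms with elements of the Euclidean Clifford algebra of the nine spatial directions, with the inner product in which the basis monomials are orthonormal. At a point of $\Sigma$ choose an oriented orthonormal tangent frame such that
\begin{equation}
F=\sum_{j=1}^3\tan\varphi_j\,e_{2j-1}\wedge e_{2j}\ ,\qquad|\varphi_j|<\pi/2\ ,
\end{equation}
and set
\begin{equation}
g=e_7\prod_{j=1}^3(\cos\varphi_j\,e_{2j-1}e_{2j}+\sin\varphi_j)\ .
\end{equation}
Each bracket is a product of two unit vectors. So $g$ is a product of seven unit vectors, and $|g|=1$. Its part of degree seven is non-zero. Expanding the product shows that for any polyform $\Phi$
\begin{equation}
[\Phi\wedge e^F]_7=\langle\Phi,g\rangle\sqrt{\det M}\,d^7\xi\ ,\label{pairing}
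\end{equation}
where $[\ \cdot\ ]_7$ is the top-degree part of the pullback to $\Sigma$.

We need the following inequality, which is proved in the appendix.

\begin{lemma}\label{lem:cliff}
Let $g$ be a product of an odd number of unit vectors. Let $w_0,\dots,w_6$ be orthonormal, and put $T=w_1w_2w_3$ and $T'=w_4w_5w_6$. Then
\begin{equation}
|\langle g,w_0\rangle|+|\langle g,T\rangle|+|\langle g,T'\rangle|\leq1\ .
\end{equation}
Equality requires $\langle g,T\rangle\langle g,T'\rangle=0$.
\end{lemma}

First take $\chi=\pm1$, so that $t_\chi$ and $n_\chi$ are orthonormal. Clifford multiplication by $E^{123}E^S$, a product of six unit vectors, is an isometry and preserves odd products of unit vectors. Up to signs, it maps the three terms of $\Phi_\chi$ to
\begin{equation}
t_\chi\ ,\qquad E^{23}n_\chi\ ,\qquad E^S\ .
\end{equation}
Lemma \ref{lem:cliff} gives $\langle\Phi_{\pm1},g\rangle\leq1$. Since $\Phi_\chi$ is affine in $\chi$, Lemma \ref{lem:chi} extends this to the actual value of $\chi$. Combining (\ref{energy}), (\ref{Phi}) and (\ref{pairing}), we arrive at
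\begin{equation}
{\cal E}-[\Omega\wedge e^F]_7=r\sqrt{\det M}\left(\frac r{\sqrt{r^2-q}}-\langle\Phi_\chi,g\rangle\right)d^7\xi\ \geq\ 0\ .\label{local}
\end{equation}

Let us determine when equality holds. It requires $q=0$ and, because $|\chi|<1$, both $\langle\Phi_{+1},g\rangle=1$ and $\langle\Phi_{-1},g\rangle=1$. Denote by $g_7$, $g_5$, $g_3$ the components of $g$ along $E^{123}E^tE^S$, $E^1E^tE^S$, $\varepsilon E^{123}$. The average of the two equalities is
\begin{equation}
g_7\cos\gamma+g_5\sin\gamma+g_3=1\ .\label{average}
\end{equation}
Suppose that $g_3\neq0$. By the last statement of Lemma \ref{lem:cliff}, $g$ is orthogonal to both $E^1n_{\pm1}E^S$, so $g_5=0$. The lemma, applied with $E^t,E^n$ in place of $t_\chi,n_\chi$, also gives $|g_7|+|g_3|\leq1$. As $\cos\gamma<1$, equation (\ref{average}) forces $g_3=1$. Then $g$ has no part of degree seven, which is impossible.

Thus $g_3=0$, and $|g|=1$ implies
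\begin{equation}
g=\cos\gamma\,E^{123}E^tE^S+\sin\gamma\,E^1E^tE^S\ .\label{contact}
\end{equation}
In other words, $\Sigma$ is tangent to $T^3\times S^3\times\Gamma_\ell$ at constant phase of $Z$, and $F=\tan\gamma\,E^{23}=dx^{23}$.

\subsubsection{Integrating the bound}

Since $dF=0$, the form $\Omega\wedge e^F$ is exact on $\Sigma$:
\begin{equation}
\Omega\wedge e^F=-d\left[(U\,dx^{123}+V\,dx^1)\wedge\omega\wedge e^F\right].\label{exact}
\end{equation}
Before using Stokes' theorem we check the three places where the bracket is not manifestly smooth. Lemma \ref{lem:chi} and equation (\ref{dUdV}) bound the gradients of $U$ and $V$. Integrating from the axis at fixed $L$ then bounds the functions themselves:
\begin{equation}
|dU|\leq\rho^3\ ,\qquad|dV|\leq\frac{\rho^3}{r^2}\ ,\qquad U\leq\frac{\rho^4}4\ ,\qquad V\leq\frac{\rho^4}{2r^2}\ .\label{bounds}
\end{equation}
\begin{itemize}
\item At $\rho=0$ we have $\omega=O(\rho^{-3})$ and $\nabla\omega=O(\rho^{-4})$. So $U\omega$ and $V\omega$ are locally Lipschitz, which suffices for Stokes' theorem.
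\item At $Z=0$ they are Lipschitz because $|Z|$ is. At almost every point of $\Sigma\cap\{Z=0\}$ the pullbacks of $dZ$ and $d|Z|$ both vanish. Hence (\ref{local}) holds there with any choice of phase.
\item Near $r=0$, multiply the bracket by a cutoff that rises from zero to one on $\epsilon<r<2\epsilon$. By (\ref{bounds}) and (\ref{pairing}), the derivative of the cutoff contributes at most a constant times $\int_{r<2\epsilon}r\sqrt{\det M}\,d^7\xi$. This tends to zero by (iii).
\end{itemize}
Only the boundary at $\rho=\Lambda$ remains:
\begin{equation}
\int_{\rho\leq\Lambda}[\Omega\wedge e^F]_7=\int_{T^3\times S^3}\big[S(\Lambda,|Z|)+(F_{23}-1)\,V(\Lambda,|Z|)\big]\,d^3x\,\omega\ .\label{boundary}
\end{equation}
For $\Sigma_m$ the right-hand side equals $E_\Lambda[\Sigma_m]$, by the definition of $S$.

For a general configuration, (\ref{slope}) and (\ref{bounds}) give
\begin{equation}
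|\partial_LS|=P|\sin\beta|\leq\rho^3/r^2\leq\rho\ ,\qquad|\partial_LV|\leq\rho\ .
\end{equation}
By (\ref{asym}) and (\ref{falloff}), replacing $|Z|$ by $L_m(\Lambda)$ in (\ref{boundary}) therefore changes $S$ and $V$ by $o(1)$. Moreover $V(\Lambda,L_m(\Lambda))=O(\ln\Lambda)$, so the term with $F_{23}-1$ tends to zero. We conclude that
\begin{equation}
\Delta E=\int_\Sigma r\sqrt{\det M}\left(\frac r{\sqrt{r^2-q}}-\langle\Phi_\chi,g\rangle\right)d^7\xi\ \geq\ 0\ .\label{result}
\end{equation}

Finally, suppose that $\Delta E=0$. Then $q=0$, and (\ref{contact}) holds almost everywhere. The subset $\rho=0$ of $\Sigma$ has measure zero for dimensional reasons. So does the subset $Z=0$, because the leaves are transverse to $L=0$. By properness, each connected component of the remainder covers a whole leaf at constant phase, with $F=dx^{23}$.

This leaf cannot end at a node. The smooth brane would continue through the node with $d|Z|/d\rho>0$, whereas every leaf has negative slope. So each component is a nodeless solution and extends to infinity. Condition (ii) allows only one such component and fixes its mass. It also fixes the phase when $m>0$. This completes the proof of Theorem \ref{thm:ground}. \hfill$\Box$

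\subsubsection{The D3/D5 system}

The inequality $\Delta E\geq0$ also holds for the magnetized D5-brane of \cite{FJS}. This brane extends along $x^2$, $x^3$ and $y\in\mathbb R^3$. Its transverse coordinates are $x^1$ and $Z\in\mathbb R^3$. Now $P=\rho^2/\cos\gamma$ and $a=3-2b$, and the coefficient $3$ in (\ref{eom}), (\ref{flow}) and (\ref{barrier}) becomes $2$. We go through the steps that change.

The barrier (\ref{barrier}) is still strict for $\theta>0$, so $-\gamma<\beta<0$ in the interior of each arc $\Gamma_\ell$. The scaling limit is again a focus, with exponents $(-1\pm i\sqrt7)/2$. Equation (\ref{wronskian}) is unchanged. The arcs therefore foliate the quadrant as before. Since they are ordered, the nodeless ones fill an interval $[\ell_0,\infty)$. The bound $|L'|\leq\rho^{-2}$ shows that $m$ is continuous there, and that $m(\ell_0)=0$, as otherwise slightly smaller $\ell$ would also be nodeless. Thus every $m\geq0$ is attained by a leaf, which we take as $\Sigma_m$.

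In (\ref{dUdV}) and (\ref{chi}) we replace $\rho^3$ by $\rho^2$. The last two right-hand sides of (\ref{logs}) become
\begin{equation}
2\sigma\tan\theta+2b\cos\psi\ ,\qquad\frac{2\tan\theta\cos^2\psi}{\sigma}+(2b-2)\cos\psi\ .
\end{equation}
So (\ref{riccati}) and (\ref{atone}) hold with $2\tan\theta$ in place of $3\tan\theta$. Since $2\theta\leq2\tan\theta$, we find $\chi<1$ for $\theta>0$, and $\chi\leq1$ on the boundary.

With $\omega$ the volume form of $S^2$, the calibration is
\begin{equation}
\Omega=dx^{23}\wedge dU\wedge\omega+dV\wedge\omega\ ,
\end{equation}
and the Wess--Zumino energy is $-\varepsilon r^4dx^{123}\wedge F$. The three terms of $\Phi_{\chi}$ are $E^{23}t_\chi E^S$, $n_\chi E^S$ and $\varepsilon E^{123}$. Multiplication by $E^{23}E^S$ maps them, up to signs, to $t_\chi$, $E^{23}n_\chi$ and $E^1E^S$. Lemma \ref{lem:cliff} applies again.

The bounds $U\leq\rho^3/3$ and $V\leq\rho^3/r^2$ justify Stokes' theorem as before. At the boundary $|\partial_LS|$ and $|\partial_LV|$ are at most $1$, and $V$ is bounded along $\Sigma_m$. Equation (\ref{result}) therefore holds for the D5-brane under the weaker conditions $Z\to m$ and $F_{23}\to1$.

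\subsection{The Meson Spectrum}

We return to the D7-brane. Theorem \ref{thm:spiral} counts negative directions of the energy within the homogeneous ansatz. Two things could make the number of unstable mesons different. Mixing with the gauge field could create new instabilities, and the Wess--Zumino term, which is of first order in time derivatives, could remove some. We show that mixing creates none, and that at rest none is removed.

\begin{theorem}\label{thm:mesons}
Linearize the action (\ref{action}) around any regular embedding on the spiral, and count normalizable modes up to gauge transformations.
\begin{enumerate}
\item At each spatial momentum there are at most $N_L+N_\phi$ exponentially growing modes, and all of them are singlets on $S^3$.
\item At zero momentum there are exactly $N_L+N_\phi$, and their frequencies are purely imaginary.
\end{enumerate}
In particular, the massless embedding with $k$ nodes has exactly $2k$ tachyons at rest, and an embedding is free of growing modes if and only if it has no nodes.
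\end{theorem}

\subsubsection{Arbitrary momentum}

Write $F=dx^{23}+f$ with $f=dA$. The quadratic part of (\ref{energy}) is a positive kinetic energy plus ${\cal Q}/2$, where ${\cal Q}={\cal Q}_0+{\cal Q}_1$ and
\begin{align}
{\cal Q}_0=&\int P\Big[\eta J_L\eta+\xi J_\phi\xi+\frac{|\nabla_{S^3}\eta|^2+|\nabla_{S^3}\xi|^2}{\rho^2}\Big]\ ,\\
{\cal Q}_1=&\int P\Big[\sum_{i=1}^3\frac{{\cal G}^{ii}}{r^2}\big((\partial_i\eta)^2+(\partial_i\xi)^2\big)+\sum_{I<J}{\cal G}^{II}{\cal G}^{JJ}f_{IJ}^2-\frac{8b\bb\sigma}r\,\eta f_{23}\Big]\nonumber\\
&-\varepsilon\int r^4dx^{123}\wedge f\wedge f\ .\label{Q1}
\end{align}
The integrals containing $P$ have measure $d^3x\,ds\,\omega$, and $I,J$ run over all seven directions. The inverse open string metric has ${\cal G}^{11}=r^{-2}$ and ${\cal G}^{22}={\cal G}^{33}=\bb/r^2$. In the four internal directions ${\cal G}^{II}=r^2$, in a Euclidean orthonormal frame.

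This is the quadratic action of \cite{FJRV} written in terms of normal displacements. The mixing coefficient can also be read off directly. The derivative of the reduced energy with respect to $F_{23}$ is $\int bP\,ds$, and its normal variation is $\int P\eta\,\partial_nb\,ds$, as in (\ref{normal}).

We claim that ${\cal Q}_1\geq0$. The Wess--Zumino term is dominated by the purely internal Maxwell terms, because $|f\wedge f|\leq\sum_{I<J}f_{IJ}^2$ in four dimensions and $P\geq\rho^3$.

For the mixing term we use a Hardy inequality. Let $\nu=\bb P/r$, so that $\dot\nu/\nu=3\sigma\tan\theta+(2+2b)\cos\psi$. Expand $\int\nu\,|\dot h+2h\cos\psi|^2d\tau\geq0$, integrate by parts and use (\ref{flow}). For compactly supported $h$, and by closure for normalizable $h$, this gives
\begin{equation}
\int\bb P\,|h_s|^2ds\ \geq\ \int\frac{\bb P}{r^2}\,(2a\sigma^2+4b\cos^2\psi)\,|h|^2ds\ .\label{hardy}
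\end{equation}
Take a Fourier mode and rotate its transverse momentum $p_\perp$ into the $x^2$ direction. Then $f_{23}=ip_\perp A_3$ and $f_{s3}=\partial_sA_3$. Apply (\ref{hardy}) to $A_3$. The transverse gradient of $\eta$, the term $f_{s3}^2$ and the mixing term are then bounded below by the integral of
\begin{equation}
\bb P\left[\frac{p_\perp^2|\eta|^2}{r^4}+\frac{2a\sigma^2|A_3|^2}{r^2}-\frac{8b\,|\sigma p_\perp\eta A_3|}r\right]\geq\bb P\,\frac{p_\perp^2|\eta|^2}{r^4}\left(1-\frac{8b\bb}a\right).
\end{equation}
Here we minimized over $|A_3|$ and used $b^2r^4=b\bb$. For $0\leq b\leq1$,
\begin{equation}
1-\frac{8b\bb}a=1-\frac{4b(1-b)}{2-b}\geq8\sqrt2-11>0\ .
\end{equation}
All remaining terms of (\ref{Q1}) are squares, so ${\cal Q}_1\geq0$.

On non-singlet harmonics $-\nabla^2_{S^3}\geq3$. The operator $J_L+3/\rho^2$ is non-negative, because by (\ref{jacobi}) it has the positive zero mode $r\cos\psi$. The operator $J_\phi+3/\rho^2$ is non-negative because $3/\rho^2>2b/r^2$. Hence at each momentum ${\cal Q}_0$ has exactly $N_L+N_\phi$ negative directions, all of them singlets.

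Any superposition of growing modes has zero energy, since the energy is conserved and tends to zero as $x^0\to-\infty$. Suppose there were more than $N_L+N_\phi$ independent growing modes at one momentum. Some non-zero superposition would then have initial values of $(\eta,\xi)$ orthogonal to the negative eigenfunctions of ${\cal Q}_0$. Its kinetic energy, ${\cal Q}_0$ and ${\cal Q}_1$ would all be non-negative, and hence zero. The initial data would be at rest and lie in the kernels of both forms. Such a solution is static, which is a contradiction.

In a non-singlet sector there are no negative directions, so the same argument excludes growing modes altogether. This proves the first statement.

\subsubsection{Zero momentum}

Consider singlets at rest, in the Hilbert space with measure $Pr^{-4}ds$. The radial operators below have discrete spectrum. Indeed the Schr\"odinger coordinate $\int ds/r^2$ has finite range, and the potential is repulsive at both ends.

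Since $f_{23}=0$, the field $\eta$ decouples. Its squared frequencies are the eigenvalues of $r^4J_L$, which gives $N_L$ tachyons.

The field $\xi$ couples to $A_1$ through the term $\pm\partial_s(\cos^4\theta)\,(\xi/L)\,f_{01}$, which comes from $\tilde C_{(4)}$ \cite{FJRV,FJS}. The equations of motion are
\begin{equation}
(\partial_0^2+r^4J_\phi)\,\xi=\kappa\,\partial_0A_1\ ,\qquad(\partial_0^2+K)A_1=-\kappa\,\partial_0\xi\ .
\end{equation}
Here $\kappa=\pm4\sigma\cos\gamma/r$ is bounded. The operator $K=-r^4P^{-1}\partial_sP\partial_s$ is strictly positive, because a constant is not normalizable. For time dependence $e^{\lambda x^0}$ we can eliminate $A_1$:
\begin{equation}
\left[r^4J_\phi+\lambda^2+\kappa\,\frac{\lambda^2}{K+\lambda^2}\,\kappa\right]\xi=0\ .
\end{equation}
The operator in brackets is continuous and strictly increasing for $\lambda\geq0$. It has $N_\phi$ negative eigenvalues at $\lambda=0$, and none at large $\lambda$. Each of them crosses zero exactly once, giving $N_\phi$ tachyons. The upper bound of the first statement is thus attained, and Theorem \ref{thm:mesons} follows. \hfill$\Box$

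\medskip
On the continuation of the outer branch to negative mass, up to the first turning point, $N_L=0$ and $N_\phi=1$. This whole segment is therefore unstable, and the metastability left open in \cite{Filev} does not occur. Near $m=0$ this agrees with the Gell-Mann--Oakes--Renner relation of \cite{FJS}. The analogous pion instability was noted in a bottom-up model in \cite{BCE}.

\section{Conclusion}

We have proved that the chiral symmetry breaking embedding is the ground state of the magnetized D7 probe, for every quark mass and field strength. Equation (\ref{result}) expresses the excess energy of any other admissible configuration as the integral of a non-negative density. No striped phase, lattice of flux tubes, $SO(4)$-breaking condensate or change of topology can lower the energy. There is thus no lower state in this class into which the vacuum could tunnel. The same energy bound holds for the D5 probe.

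We have also classified the other D7 branches. The pattern of one new scalar tachyon per turn, seen numerically in \cite{Filev}, holds at every massless point of the spiral. Each of these tachyons is accompanied by a pseudoscalar one, and there are no others at rest.

The results concern the classical abelian probe action at zero temperature and chemical potential. They do not cover non-abelian configurations, higher-derivative corrections or backreaction. Theorem \ref{thm:ground} is a statement about energy, and makes no claim about the long-time regularity of the nonlinear evolution. A natural next step is finite temperature. The identity (\ref{square}) holds for any radial weight $\mu$, but the calibration would have to accommodate the first order transition between Minkowski and black hole embeddings \cite{AFJK,EMS}.

\appendix
\section{Proof of the algebraic inequality}

We prove Lemma \ref{lem:cliff}. The map $x\mapsto-gxg^{-1}$ is an orthogonal transformation of determinant $-1$, and it determines $g$ up to sign. Any such transformation is a reflection along a unit vector $v$, combined with rotations in mutually orthogonal planes that are orthogonal to $v$. Absorbing the sign into $v$, we have
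\begin{equation}
g=v\prod_j(\cos\alpha_j+\sin\alpha_j\,\pi_j)\ ,
\end{equation}
where the $\pi_j$ are the unit bivectors of these planes. The parts of degree one and three are $Cv$ and $v\wedge B$, with
\begin{equation}
C=\prod_j\cos\alpha_j\ ,\qquad B=\sum_j\pi_j\sin\alpha_j\prod_{i\neq j}\cos\alpha_i\ ,\qquad C^2+|B|^2\leq|g|^2=1\ .
\end{equation}
Choose the signs of $w_0$, $T$ and $T'$ so that their inner products with $g$ are non-negative. Put $v_0=\langle v,w_0\rangle$, and let $v_T$ and $v_{T'}$ be the projections of $v$ on the two three-planes. Then
\begin{equation}
|\iota_v(T+T')|^2=|v_T|^2+|v_{T'}|^2\leq1-v_0^2\ .
\end{equation}
Two applications of the Cauchy--Schwarz inequality give
\begin{align}
\langle g,w_0+T+T'\rangle&=Cv_0+\langle B,\iota_v(T+T')\rangle\nonumber\\
&\leq|C||v_0|+|B|\sqrt{1-v_0^2}\ \leq\ \sqrt{C^2+|B|^2}\ \leq\ 1\ .
\end{align}

Suppose that equality holds and that both $\langle g,T\rangle$ and $\langle g,T'\rangle$ are non-zero. Then $B$, $v_T$ and $v_{T'}$ are non-zero, and $B$ is proportional to $\iota_v(T+T')$, which has rank four. Two of the coefficients in $B$ are therefore non-zero. It follows that $g$ has a non-zero part of degree five. Hence $C^2+|B|^2<1$, a contradiction. \hfill$\Box$

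\begin{thebibliography}{99}

\bibitem{Maldacena} J.~M.~Maldacena, ``The large $N$ limit of superconformal field theories and supergravity,'' arXiv:hep-th/9711200.

\bibitem{KK} A.~Karch and E.~Katz, ``Adding flavor to AdS/CFT,'' arXiv:hep-th/0205236.

\bibitem{KMMW} M.~Kruczenski, D.~Mateos, R.~C.~Myers and D.~J.~Winters, ``Meson spectroscopy in AdS/CFT with flavour,'' arXiv:hep-th/0304032.

\bibitem{BEEGK} J.~Babington, J.~Erdmenger, N.~J.~Evans, Z.~Guralnik and I.~Kirsch, ``Chiral symmetry breaking and pions in non-supersymmetric gauge/gravity duals,'' arXiv:hep-th/0306018.

\bibitem{FJRV} V.~G.~Filev, C.~V.~Johnson, R.~C.~Rashkov and K.~S.~Viswanathan, ``Flavoured large $N$ gauge theory in an external magnetic field,'' arXiv:hep-th/0701001.

\bibitem{Filev} V.~G.~Filev, ``Criticality, scaling and chiral symmetry breaking in external magnetic field,'' arXiv:0706.3811.

\bibitem{AFJK} T.~Albash, V.~G.~Filev, C.~V.~Johnson and A.~Kundu, ``Finite temperature large $N$ gauge theory with quarks in an external magnetic field,'' arXiv:0709.1547.

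\bibitem{EMS} J.~Erdmenger, R.~Meyer and J.~P.~Shock, ``AdS/CFT with flavour in electric and magnetic Kalb--Ramond fields,'' arXiv:0709.1551.

\bibitem{FJS} V.~G.~Filev, C.~V.~Johnson and J.~P.~Shock, ``Universal holographic chiral dynamics in an external magnetic field,'' arXiv:0903.5345.

\bibitem{FR} V.~G.~Filev and R.~C.~Rashkov, ``Magnetic catalysis of chiral symmetry breaking. A holographic prospective,'' arXiv:1010.0444.

\bibitem{AIJK} D.~Are\'an, I.~Iatrakis, M.~J\"arvinen and E.~Kiritsis, ``The discontinuities of conformal transitions and mass spectra of V-QCD,'' arXiv:1309.2286.

\bibitem{Jarvinen} M.~J\"arvinen, ``Massive holographic QCD in the Veneziano limit,'' arXiv:1501.07272.

\bibitem{BCE} K.~Bitaghsir Fadafan, W.~Clemens and N.~Evans, ``Holographic gauged NJL model: the conformal window and ideal walking,'' arXiv:1807.04548.

\bibitem{BPZ} C.~A.~Ballon Bayona, K.~Peeters and M.~Zamaklar, ``A non-homogeneous ground state of the low-temperature Sakai--Sugimoto model,'' arXiv:1104.2291.

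\bibitem{JJL} N.~Jokela, M.~J\"arvinen and M.~Lippert, ``Gravity dual of spin and charge density waves,'' arXiv:1408.1397.

\bibitem{HL} R.~Harvey and H.~B.~Lawson, ``Calibrated geometries,'' Acta Math.\ {\bf 148} (1982) 47.

\bibitem{GPT} J.~Gutowski, G.~Papadopoulos and P.~K.~Townsend, ``Supersymmetry and generalized calibrations,'' arXiv:hep-th/9905156.

\bibitem{Koerber} P.~Koerber, ``Stable D-branes, calibrations and generalized Calabi--Yau geometry,'' arXiv:hep-th/0506154.

\bibitem{MS} L.~Martucci and P.~Smyth, ``Supersymmetric D-branes and calibrations on general ${\cal N}=1$ backgrounds,'' arXiv:hep-th/0507099.

\bibitem{LMMT} D.~L\"ust, F.~Marchesano, L.~Martucci and D.~Tsimpis, ``Generalized non-supersymmetric flux vacua,'' arXiv:0807.4540.

\bibitem{MT} V.~Menet and A.~Tomasiello, ``Stability of non-supersymmetric vacua from calibrations,'' arXiv:2507.02787.

\bibitem{BDG} E.~Bombieri, E.~De Giorgi and E.~Giusti, ``Minimal cones and the Bernstein problem,'' Invent.\ Math.\ {\bf 7} (1969) 243.

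\bibitem{MM} A.~Marchese and A.~Massaccesi, ``The Steiner tree problem revisited through rectifiable $G$-currents,'' Adv.\ Calc.\ Var.\ {\bf 9} (2016) 19.

\bibitem{Weidmann} J.~Weidmann, {\it Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258, Springer, 1987.

\bibitem{ASW} L.~Anguelova, P.~Suranyi and L.~C.~R.~Wijewardhana, ``Stability of D-brane embeddings in nontrivial backgrounds,'' arXiv:1309.6678.

\bibitem{Coffman} C.~V.~Coffman, ``Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions,'' Arch.\ Rational Mech.\ Anal.\ {\bf 46} (1972) 81.

\bibitem{Kwong} M.~K.~Kwong, ``Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$,'' Arch.\ Rational Mech.\ Anal.\ {\bf 105} (1989) 243.

\end{thebibliography}
\end{document}
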